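\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb F}\newcommand{\G}{\mathbb G}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\calB}{\mathcal B}\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}\newcommand{\LL}{\mathscr L}
\newcommand{\Adual}{\widehat A}\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\Char}{char}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
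\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Heisenberg groups and Selmer groups of self-dual isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11R34, 14G25, 14K15}
\keywords{Selmer group, maximal isotropic, Heisenberg group, polarization}

\begin{abstract}
Poonen and Rains expressed the Selmer group of a self-dual isogeny over a global field, modulo locally trivial classes, as an intersection of two maximal isotropic subgroups. They assumed that the isogeny has odd degree or comes from a symmetric line sheaf. We show that every self-dual isogeny, in every characteristic, has a Heisenberg group whose quadratic map makes both subgroups maximal isotropic.

We then prove a converse: every self-dual system of local conditions on the kernel of a polarization comes from another polarization with the same kernel. As a consequence, the quadratic map can be made a quadratic form for all self-dual isogenies with a given kernel if and only if the exponent of that kernel is not divisible by $4$. We also show that every Selmer structure on a finite commutative group scheme comes from an isogeny, and we answer a question of Poonen and Stoll over global fields.
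\end{abstract}
\maketitle

\section{Introduction}

\subsection{Selmer groups}

B.~Poonen and E.~Rains \cite{PR12} based their model for Selmer groups on a structure theorem. Let $\lambda\colon A\to\Adual$ be a self-dual isogeny over a global field $k$, with Weil pairing $e_\lambda$. Let $V$ be the restricted direct product of the groups $\HH^1(k_v,A[\lambda])$, with the symmetric pairing
\[
 \langle x,y\rangle:=-\sum_v\inv_v(x_v\cup_{e_\lambda}y_v).
\]
Let $Z\subseteq V$ be the image of $\HH^1(k,A[\lambda])$, and let $W:=\prod_v\Adual(k_v)/\lambda A(k_v)\subseteq V$. Then
\[
 Z\cap W\simeq\Sel_\lambda A/\Sha^1(k,A[\lambda]).
\]
By a \defi{quadratic map} on $V$ we mean a continuous $Q\colon V\to\R/\Z$ satisfying $Q(x+y)-Q(x)-Q(y)=\langle x,y\rangle$; this is a character of second degree in the sense of A.~Weil \cite{Wei64}. It is a \defi{quadratic form} if also $Q(-x)=Q(x)$, or equivalently $Q(nx)=n^2Q(x)$ for all $n\in\Z$. A subgroup is \defi{maximal isotropic} if it is its own annihilator and $Q$ vanishes on it.

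The theorem \cite[Theorem 4.13]{PR12} provides a quadratic form for which $Z$ and $W$ are maximal isotropic, if either $\deg\lambda$ is odd or $\lambda=\phi_\LL$ for a symmetric line sheaf $\LL$ on $A$. In the second case the form comes from Mumford's group $\calH(\LL)$. But a polarization need not come from any line sheaf on $A$ \cite{PS99}. What is true then?

A \defi{Heisenberg group} for $\lambda$ is a central extension of $A[\lambda]$ by $\G_m$, over $k$, with commutator pairing $e_\lambda$. Its connecting maps give a quadratic map $Q$ on $V$. Call the Heisenberg group \defi{adapted} if $Q|_W=0$.

\begin{theorem}\label{T:main}
Let $\lambda$ be any self-dual isogeny over a global field $k$.
\begin{enumerate}[\upshape (a)]
\item An adapted Heisenberg group exists. For its quadratic map, $Z$ is a discrete maximal isotropic subgroup and $W$ is a compact open maximal isotropic subgroup.
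\item The isomorphism classes of adapted Heisenberg groups form a torsor under $\Sel_\lambda A$. Every quadratic map vanishing on $Z$ and $W$ comes from one of them.
\item There is a canonical class $w_\lambda\in\Sel_\lambda A/2\Sel_\lambda A$ such that some quadratic \emph{form} vanishes on $Z$ and $W$ if and only if $w_\lambda$ lies in the image of $\Sha^1(k,A[\lambda])$. If the exponent of $A[\lambda]$ is not divisible by $4$, then $w_\lambda=0$.
\end{enumerate}
\end{theorem}

In particular, the random model of \cite{PR12} is defined for every self-dual isogeny whose kernel is killed by a prime.

\begin{corollary}\label{C:PS}
Every self-dual isogeny $A\to\Adual$ over a global field is $\phi_\LL$ for a line sheaf $\LL$ on an everywhere locally trivial torsor under $A$.
\end{corollary}

The closest earlier results are these:
\begin{itemize}
\item Poonen and M.~Stoll \cite[\S4]{PS99} asked whether every polarization comes from a line sheaf on a torsor. J.~Laga \cite{Lag25} related this to the existence of Heisenberg groups, gave counterexamples over function fields of complex varieties, and left open the case of number fields.
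\item A.~Morgan and A.~Smith \cite{MS21} constructed Heisenberg groups algebraically from alternating structures on Galois modules, which carries the method of \cite{PR12} to Bloch--Kato Selmer groups.
\item For $\lambda=[n]$ on an elliptic curve, \cite{BKLPR15} and \cite{GGGR19} studied whether $W$ and $Z$ are direct summands. J.~Shu \cite{Shu25} gave a version of the structure theorem for abelian varieties with extra endomorphisms.
\end{itemize}

\subsection{Converse theorems}

Given the kernel $A[\lambda]$, is $W$ subject to any constraint besides self-duality? A \defi{Selmer structure} on a finite commutative group scheme $M$ is a family of compact open subgroups $W_v\subseteq\HH^1(k_v,M)$, equal to $\HH^1(\calO_v,M)$ for almost all $v$. One on $A[\lambda]$ is \defi{self-dual} if $W_v^\perp=W_v$ for all $v$.

\begin{theorem}\label{T:converse}
Let $\lambda\colon A\to\Adual$ be a self-dual isogeny over a global field $k$, and let $(W'_v)$ be any self-dual Selmer structure on $A[\lambda]$. Then there are a self-dual isogeny $\lambda'\colon A'\to\Adual'$ and an isomorphism $A'[\lambda']\simeq A[\lambda]$ respecting the Weil pairings, under which
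\[
 \frac{\Adual'(k_v)}{\lambda'A'(k_v)}=W'_v\quad\text{for every $v$},
 \qquad\text{and}\qquad
 \frac{\Adual'(k)}{\lambda'A'(k)}\subseteq\frac{\Adual(k)}{\lambda A(k)}.
\]
If $\lambda$ is a polarization, then $\lambda'$ can be taken to be a polarization.
\end{theorem}

The proof rests on the analogous statement without self-duality.

\begin{theorem}\label{T:isogeny}
Let $M$ be a finite commutative group scheme over a global field $k$. Let $(W_v)$ be a Selmer structure on $M$, and let $W_0$ be a subgroup of its Selmer group. Then there is an isogeny of abelian varieties $\phi\colon B\to C$ over $k$, with kernel $M$, such that $C(k_v)/\phi B(k_v)=W_v$ for every $v$ and $C(k)/\phi B(k)=W_0$.
\end{theorem}

Theorem~\ref{T:converse} shows that the last sentence of Theorem~\ref{T:main} is sharp for every kernel. So quadratic maps cannot be replaced by quadratic forms in Theorem~\ref{T:main}(a).

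\begin{theorem}\label{T:sharp}
Let $\lambda$ be a self-dual isogeny over a global field, and suppose that $4$ divides the exponent of $A[\lambda]$. Then there is a self-dual isogeny $\lambda'$, with the same kernel and Weil pairing, for which no quadratic form vanishes on both $Z$ and $\prod_v\Adual'(k_v)/\lambda'A'(k_v)$. If $\lambda$ is a polarization, then $\lambda'$ can be taken to be one.
\end{theorem}

Particular changes of local conditions have been realized before by twisting: see \cite{MR07}, \cite{KMR13}, and the trace zero varieties of W.~Stein \cite{Ste04}. We use the formalism of subobjects and quotients of Selmer structures from \cite{MS21}. We also borrow restriction of scalars from the theory of visibility \cite{AS02}, a majority argument from universal algebra \cite{BP75}, and Yu.~Zarhin's trick with four squares.

\begin{remark}
We do not prove any case of the distribution conjectures of \cite{PR12}. We also do not control the dimension of $A'$ in Theorem~\ref{T:converse}, and we do not determine which group schemes with a perfect alternating pairing are kernels of polarizations.
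\end{remark}

\section{Cohomology of finite group schemes}

\subsection{Definitions}

Let $k$ be a global field, with separable closure $k_s$ and Galois group $G_k$. For a place $v$, let $k^v$ be the field of elements of $k_v$ that are algebraic over $k$. It is separable over $k$, and we embed it in $k_s$. Cohomology is fppf cohomology, and $\Sha^i(k,M)\subseteq\HH^i(k,M)$ is the subgroup of everywhere locally trivial classes.

A \defi{finite group} will mean a finite commutative group scheme over a field, and $M^\vee$ denotes the Cartier dual of $M$. Pairings of finite groups are bilinear with values in $\G_m$, \emph{written additively}. For a pairing $b$, put $b^t(x,y):=b(y,x)$, and let $\cup_b$ be the associated cup product. The \defi{Selmer group} of a Selmer structure $(W_v)$ on $M$ is the group of $x\in\HH^1(k,M)$ with $x_v\in W_v$ for all $v$.

\subsection{Duality and topology}

We use the following standard facts about a finite group $M$ over $k$. See \cite[I.2, I.4.10, III.1, III.6, III.7]{Mil06}, and \cite{GA09,Ces15a,Ces15b} for the case in which $\Char k$ divides $\#M$.
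\begin{enumerate}[\upshape (D1)]
\item The group $\HH^1(k_v,M)$ is locally compact, $\sigma$-compact and totally disconnected. Homomorphisms and finite field extensions induce continuous maps, and epimorphisms induce open maps. Cup product identifies $\HH^1(k_v,M^\vee)$ with the Pontryagin dual of $\HH^1(k_v,M)$, and embeds $\HH^2(k_v,M^\vee)$ in $\Hom(M(k_v),\Q/\Z)$.
\item For almost all $v$, the subgroup $\HH^1(\calO_v,M)$ is compact and open, its annihilator is $\HH^1(\calO_v,M^\vee)$, and $\HH^2(\calO_v,M)=0$.
\item The images of $\HH^1(k,M)$ and $\HH^1(k,M^\vee)$ in the restricted direct products are discrete and are annihilators of each other. There is a perfect pairing of finite abelian groups $\Sha^2(k,M^\vee)\times\Sha^1(k,M)\to\Q/\Z$, functorial in $M$.
\end{enumerate}
In particular, Selmer groups are finite.

There is an exact sequence
\begin{equation}\label{E:resolution}
 0\to M\to G_1\to G_2\to0
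\end{equation}
with $G_1=\Res_{M^\vee/k}\G_m$ and $G_2$ smooth and affine. Since $\HH^1(k_v,G_1)=0$, the continuous open map $G_2(k_v)\to\HH^1(k_v,M)$ is surjective. Let $M_s\subseteq M$ be the \'etale subgroup with $M_s(k_s)=M(k_s)$.

\begin{lemma}\label{L:basic}\hfill
\begin{enumerate}[\upshape (a)]
\item The image of $\HH^1(k^v,M)$ in $\HH^1(k_v,M)$ is dense, and $\Br k^v\to\Br k_v$ is injective.
\item Every finite group $N$ over $k_s$ has $\HH^2(k_s,N)=0$.
\item A class $x\in\HH^1(k,M)$ that vanishes at almost all places comes from a class in $\HH^1(k,M_s)$ that vanishes at the same places and is inflated from $\Gal(k(M_s)/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item On a smooth $k^v$-variety, the $k^v$-points are dense in the $k_v$-points, by the implicit function theorem. Apply this to $G_2$ and to Severi--Brauer varieties.
\item Use \eqref{E:resolution} for $N$.
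\item A $k_v$-point of the torsor $x$ is defined over $k^v\subseteq k_s$. So the $k_s$-points form a torsor under $M_s$, with the same local points. Over $k(M_s)$ its class is a homomorphism, which vanishes by the Chebotarev density theorem.\qedhere
\end{enumerate}
\end{proof}

\subsection{Kummer structures}

A \defi{marking} of a Selmer structure $(W_v)$ is a subgroup $W_0$ of its Selmer group. Put $k_0:=k$, so that the marking is one more member of the family $W$. Sums, intersections, images and inverse images of such families are taken index by index.

An embedding of $M$ in an abelian variety $B$ defines the \defi{Kummer structure}
\[
 W_v:=\ker\bigl(\HH^1(k_v,M)\to\HH^1(k_v,B)\bigr)\simeq C(k_v)/\phi B(k_v),
\]
where $\phi\colon B\to C:=B/M$ is the quotient and $v$ is a place or $0$. This is a marked Selmer structure. At each place, the Kummer structure of the dual isogeny is $W_v^\perp$, by local duality for abelian varieties \cite[I.3.4, I.3.7, III.7.8]{Mil06}. (The arguments of \cite[Propositions 4.10 and 4.12]{PR12} for these facts apply to any isogeny.)

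\begin{lemma}\label{L:closure}
Let $W$ be the Kummer structure of $M\subseteq B$, and let $N$ be a subgroup of $M$.
\begin{enumerate}[\upshape (a)]
\item The Kummer structure of $N\subseteq B$ is the inverse image of $W$, and that of $M/N\subseteq B/N$ is the image of $W$.
\item The intersection and the sum of two Kummer structures on $M$ are Kummer structures.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item For the first claim, use the description of $W_v$ as a kernel. For the second, use its description as the image of $C(k_v)$.
\item Embed $M\times M$ in the product of the two abelian varieties. Apply (a) to the diagonal $M\to M\times M$ and to the sum $M\times M\to M$.\qedhere
\end{enumerate}
\end{proof}

\section{Selmer groups as intersections}

\subsection{Quadratic maps arising from Heisenberg groups}\label{S:maps}

Let $e$ be an alternating pairing on a finite group $M$ over $k$. A Heisenberg group for $(M,e)$ is a central extension $\calH$ of $M$ by $\G_m$ with commutator pairing $e$. Isomorphisms are required to be the identity on $\G_m$ and on $M$. Over any extension field, the connecting map $q\colon\HH^1(M)\to\HH^2(\G_m)$ satisfies
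\[
 q(x+y)-q(x)-q(y)=-x\cup_ey
\]
by \cite[Proposition 2.9]{PR11}, which extends a result of Zarhin \cite{Zar74}.

Put $q_v:=\inv_v\circ q$ on $\HH^1(k_v,M)$. Its pullback to $G_2(k_v)$ is the evaluation of an element of $\HH^2(G_2,\G_m)$, which is locally constant. So $q_v$ is continuous. For almost all $v$, the group $\calH$ extends to $\calO_v$, and $q_v$ vanishes on $\HH^1(\calO_v,M)$ because $\Br\calO_v=0$. Hence $Q:=\sum_vq_v$ is defined and continuous on the restricted direct product. It vanishes on global classes, by reciprocity for $\Br k$.

Two Heisenberg groups for $(M,e)$ differ by a commutative extension of $M$ by $\G_m$. Such extensions split fppf-locally, and are classified by $\Ext^1(M,\G_m)=\HH^1(k,M^\vee)$. So the isomorphism classes of Heisenberg groups, if there are any, form a torsor under $\HH^1(k,M^\vee)$. If $e$ is perfect, we identify this group with $\HH^1(k,M)$ and write the action as $\calH+z$. Connecting maps are additive under Baer sum, and that of a commutative extension is cup product with its class. With a suitable sign in the identification,
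\begin{equation}\label{E:twist}
 Q_{\calH+z}(x)=Q_\calH(x)+\langle x,z\rangle.
\end{equation}

\subsection{Existence of Heisenberg groups}

\begin{proposition}\label{P:existence}
If $(M,e)$ has a Heisenberg group over the algebraic closure of the global field $k$, then it has one over $k$.
\end{proposition}

\begin{proof}
The primary parts of $M$ are orthogonal. On the part of odd order, the cocycle $\frac12e$ defines a Heisenberg group. So assume that $M$ is killed by a power $n$ of $2$.

The Heisenberg groups over $k$-schemes form a gerbe banded by $M^\vee$. Let $o(M)\in\HH^2(k,M^\vee)$ be its class; we must show that $o(M)=0$. For $f\colon N\to M$, the class $f^\vee o(M)$ is that of $(N,f^*e)$. In particular,
\begin{equation}\label{E:pullback}
 f^*e=0\quad\Longrightarrow\quad f^\vee o(M)=0.
\end{equation}
Each $m\in M(k_v)$ defines $f\colon\Z/n\Z\to M$ over $k_v$, and $f^*e=0$ since $e$ is alternating. Thus $o(M)\cup m=0$. By (D1), $o(M)\in\Sha^2(k,M^\vee)$. By (D3), it remains to show that $o(M)$ is orthogonal to each $x\in\Sha^1(k,M)$.

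\emph{Case I: $\Char k=2$.}
By Lemma~\ref{L:basic}(c), $x$ comes from $\Sha^1(k,M_s)$. The pairing $e$ vanishes on $M_s$, because $k_s^\times$ has no $2$-torsion. Now use \eqref{E:pullback} and the functoriality in (D3).

\emph{Case II: $\Char k\ne2$.}
Now $M$ is a Galois module. Let $H$ be the group of $k_s$-points of a Heisenberg group over $k_s$. Choose automorphisms $s_\sigma$ of $H$, depending continuously on $\sigma\in G_k$, that induce $\sigma$ on $k_s^\times$ and on $M$. Let $a\in M^\vee$ act on $H$ by $h\mapsto a(h)h$. Then $s_\sigma s_\tau=a_{\sigma,\tau}s_{\sigma\tau}$ for a $2$-cocycle $a$ representing $\pm o(M)$.

Lift a cocycle $(x_\sigma)$ representing $x$ to a cochain $(h_\sigma)$ in $H$, and put
\[
 \epsilon_{\sigma,\tau}:=h_\sigma\,s_\sigma(h_\tau)\,h_{\sigma\tau}^{-1}\in k_s^\times.
\]
Computing $h_\sigma\,s_\sigma(h_\tau)\,s_\sigma s_\tau(h_\rho)$ in two ways gives
\[
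 \sigma(\epsilon_{\tau,\rho})\,\epsilon_{\sigma,\tau\rho}
 =\epsilon_{\sigma,\tau}\,\epsilon_{\sigma\tau,\rho}\,a_{\sigma,\tau}(\sigma\tau x_\rho).
\]
In additive notation, $d\epsilon=a\cup x$. At each place write $a=d\varphi_v$. By Tate's formula (see the description accompanying \cite[I.4.10]{Mil06}), the pairing of $o(M)$ with $x$ is
\[
 \pm\sum_v\inv_v(\epsilon-\varphi_v\cup x).
\]
The automorphisms $\varphi_{v,\sigma}^{-1}s_\sigma$ form an action of $G_{k_v}$, so they define a Heisenberg group over $k_v$. The cocycle $\epsilon-\varphi_v\cup x$ represents the value of its connecting map at $x_v$. Since $x_v=0$, every term of the sum is $0$.
\end{proof}

\subsection{Adapted Heisenberg groups}

\begin{proof}[Proof of Theorem~\ref{T:main}]\hfill
\begin{enumerate}[\upshape (a)]
\item We know that $Z$ is discrete, that $W$ is compact and open, and that $Z^\perp=Z$ and $W^\perp=W$. Over the algebraic closure, $\lambda=\phi_\LL$ for some $\LL$, and Mumford's $\calH(\LL)$ is a Heisenberg group \cite[\S20, \S23]{Mum70}. So Proposition~\ref{P:existence} gives a Heisenberg group $\calH$ over $k$.

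The restriction $Q_\calH|_W$ is a continuous character, and it vanishes on $Z\cap W$. Extend it to the open subgroup $Z+W$ by making it $0$ on $Z$, and then extend it to a character of $V$. The result is $\langle\,\cdot\,,z\rangle$ for an element of $Z^\perp=Z$, which we lift to $z\in\HH^1(k,A[\lambda])$. By \eqref{E:twist}, $\calH-z$ is adapted.

\item Let $\calH$ be adapted. By \eqref{E:twist}, $\calH+z$ is adapted exactly when $z$ maps into $W^\perp=W$, that is, when $z\in\Sel_\lambda A$. A quadratic map vanishing on $Z$ and $W$ differs from $Q_\calH$ by a character, given by an element of $(Z+W)^\perp=Z\cap W$. That element lifts to $\Sel_\lambda A$.

\item Let $\calH$ be adapted, and let $\calH^-$ be its pullback by $-1$ on $A[\lambda]$. Then $Q_{\calH^-}(x)=Q_\calH(-x)$, so $\calH^-$ is adapted too. Write $\calH=\calH^-+w$ with $w\in\Sel_\lambda A$. Thus
\begin{equation}\label{E:asymmetry}
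 Q_\calH(x)-Q_\calH(-x)=\langle x,w\rangle,
\end{equation}
and $Q_\calH$ is a form if and only if $w\in\Sha^1(k,A[\lambda])$. Replacing $\calH$ by $\calH+z$ replaces $\calH^-$ by $\calH^--z$, and $w$ by $w+2z$. Let $w_\lambda$ be the class of $w$ modulo $2\Sel_\lambda A$. The criterion now follows from (b).

If $4$ does not divide the exponent, then $-1$ is the identity on the $2$-primary part of $A[\lambda]$. So $\calH$ and $\calH^-$ agree over that part, $w$ has odd order, and $w_\lambda=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
By \eqref{E:asymmetry}, $Q_\calH$ always induces a quadratic form on $w^\perp/\Z w$. The images of $Z$ and $W$ are maximal isotropic for it, and their intersection is $\Sel_\lambda A/(\Sha^1(k,A[\lambda])+\Z w)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{C:PS}]
We begin with Laga's argument \cite{Lag25}, in the fppf topology. Consider pairs $(X,\ell)$, where $X$ is a torsor under $A$ and $\ell$ is a section of its Picard scheme with $\phi_\ell=\lambda$. They form a gerbe banded by $A[\lambda]$. Mumford's construction maps this gerbe to the gerbe of Heisenberg groups. On automorphism groups it induces the isomorphism $A[\lambda]\to A[\lambda]^\vee$ given by the commutator pairing, so it is an equivalence.

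Let $(X,\ell)$ correspond to an adapted Heisenberg group. By \cite[Lemma 1]{PS99}, $\lambda=\phi_{\LL_v}$ for a line sheaf $\LL_v$ on $A_{k_v}$. The connecting map of $\calH(\LL_v)$ vanishes on $W_v$ by \cite[Proposition 4.8]{PR12}, whose proof does not use symmetry. By the local version of \eqref{E:twist}, $(X,\ell)_{k_v}$ is the twist of $(A,\LL_v)$ by a class in $W_v^\perp=W_v$. This class dies in $\HH^1(k_v,A)$, so $X(k_v)\ne\emptyset$. The obstruction in $\Br k$ to representing $\ell$ by a line sheaf is therefore locally trivial, hence trivial.
\end{proof}

\section{Selmer structures arising from isogenies}

\subsection{One place at a time}

By weak approximation and Krasner's lemma, \'etale algebras of a common degree, given at finitely many places of a global field $K$, are the completions of an \'etale $K$-algebra. In particular, given finite separable extensions $F_u/K_u$ at finitely many places $u$, there is a finite separable extension $L/K$ whose completions above $u$ are all isomorphic to $F_u$.

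If $L/k$ is finite and separable, an embedding $M_L\subseteq B$ gives an embedding $M\subseteq\Res_{L/k}B$. By Shapiro's lemma, its Kummer structure at $v$ is
\begin{equation}\label{E:Shapiro}
 \bigcap_{u\mid v}\ker\bigl(\HH^1(k_v,M)\to\HH^1(L_u,B)\bigr).
\end{equation}

If $nM=0$, each $x\in\HH^1(k,M)=\Ext^1(\Z,M)$ comes from an extension of finite groups
\[
 0\to M\to M_x\to\Z/n\Z\to0.
\]
Over every extension field, $x$ generates the kernel of $\HH^1(M)\to\HH^1(M_x)$.

\begin{lemma}\label{L:small}
Let $v$ be a place, and let $O$ be a compact open subgroup of $\HH^1(k_v,M)$.
\begin{enumerate}[\upshape (a)]
\item There are Kummer structures $W'$ and $W''$ on $M$ with $W'_v\subseteq O\subseteq W''_v$.
\item If $x\in\HH^1(k,M)$ and $x_v\in O$, then there is a Kummer structure on $M_x$ whose inverse image at $v$ lies in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
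\item By a theorem of Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM82}, $M$ embeds in an abelian variety $B$ over $k$. The map $O\to\HH^1(k_v,B)$ has open kernel, so its image is finite and dies in a finite separable extension of $k_v$. Then \eqref{E:Shapiro} gives $W''$. To get $W'$, apply this to $O^\perp$ and take the dual isogeny.
\item The groups at $v$ of the Kummer structures on $M_x$ are closed under finite intersection, and by (a) they intersect in $0$. Their inverse images are compact by Lemma~\ref{L:closure}(a), and intersect in $\Z x_v$. So one of the inverse images lies in the open set $O$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{P:approximation}
Let $W$ be a Selmer structure on $M$, and let $T$ be a finite set of places. Then some Kummer structure agrees with $W$ on $T$.
\end{proposition}

\begin{proof}
We may take intersections. So it suffices to fix $v\in T$ and find a Kummer structure $W'$ with $W'_v=W_v$ and $W'_t\supseteq W_t$ for all $t\in T$.

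By Lemma~\ref{L:small}(a), some Kummer structure has at $v$ an open subgroup $O$ of $W_v$. By Lemma~\ref{L:basic}(a), the finite group $W_v/O$ is generated by classes $x_1,\dots,x_r$ defined over a finite extension $K\subseteq k^v$ of $k$. Let $u$ be the place of $K$ defined by $K\subseteq k_v$. Lemmas~\ref{L:small}(b) and~\ref{L:closure}(a), over $K$, give for each $i$ a Kummer structure on $M_K$ whose group at $u$ lies between $\Z x_i$ and $W_v$. Adding all these structures gives an embedding $M_K\subseteq B$ whose group at $u$ is exactly $W_v$.

For each place $u'\ne u$ of $K$ above some $t\in T$, the image of $W_t$ in $\HH^1(K_{u'},B)$ is finite. Choose a finite separable $L/K$ in which $u$ splits completely, and whose completions above each such $u'$ kill this image. By \eqref{E:Shapiro}, the embedding $M\subseteq\Res_{L/k}B_L$ has the required property.
\end{proof}

\subsection{All places}

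\begin{proof}[Proof of Theorem~\ref{T:isogeny}]
\emph{Step 1: $W$ is a Kummer structure for some marking.}
Let $W^1$ be any Kummer structure on $M$. It differs from $W$ on a finite set $T_1$ of places. By Proposition~\ref{P:approximation}, choose $W^2$ agreeing with $W$ on $T_1$, and let $T_2$ be the finite set where it differs from $W$. Choose $W^3$ agreeing with $W$ on $T_1\cup T_2$. At each place, at least two of the three agree with $W$. Hence the Kummer structure
\[
 (W^1\cap W^2)+(W^1\cap W^3)+(W^2\cap W^3)
\]
agrees with $W$ at every place.

\emph{Step 2: the marking can be made $0$.}
Let $T$ be a finite set of places. We will construct a Kummer structure with marking $0$ that is contained in $W$ and agrees with it on $T$. This suffices: take one such structure, and add a second for which $T$ is the set where the first differs from $W$.

Let $nM=0$. Choose a separable extension $L/k$ of degree $n$ that is split completely on $T$, and is totally ramified at some other finite place unramified in $k(M_s)$. Then $\Gal(L(M_s)/L)=\Gal(k(M_s)/k)$. Let $N:=\Res_{L/k}M_L$, with trace epimorphism $\tau\colon N\to M$. At $v\in T$, this is the sum map $M^n\to M$. So there is a Selmer structure $U$ on $N$ with $\tau U_v\subseteq W_v$ at all places, and with equality on $T$.

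The Selmer group of $U$ is finite. After shrinking finitely many $U_v$ with $v\notin T$, we may assume that all its elements vanish at every place outside $T$. View them in $\HH^1(L,M)$. By Lemma~\ref{L:basic}(c), they are restrictions of classes over $k$. Since $\tau$ composed with restriction is $n$, they are killed by $\tau$. Realize $U$ by Step~1, and take its image under $\tau$.

\emph{Step 3: the marking can be made $W_0$.}
Let $x\in W_0$. By Step~2, $M_x$ has a Kummer structure with marking $0$. Its inverse image on $M$ agrees with $W$ at almost all places. By Lemma~\ref{L:small}(b), after intersecting with finitely many other Kummer structures on $M_x$, the inverse image is contained in $W$ at every place. The marking of the inverse image is $\Z x$. Add these structures, for all $x\in W_0$, to the structure of Step~2.
\end{proof}

\section{Covers of alternating pairings}

This section is needed only for isogenies of even degree. If $\#M$ is odd, then Proposition~\ref{P:cover} below holds with $P=M$, $\beta=\frac12e$ and $U=W$.

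\subsection{Descent of covers}

\begin{definition}
Let $a$ be an alternating pairing on a finite group $R$. A \defi{cover} of $(R,a)$ is an epimorphism of finite groups $\pi\colon P\to R$ together with a pairing $\beta$ on $P$ such that $\beta-\beta^t=\pi^*a$. If $F$ is an extension field, the cover \defi{carries} $x\in\HH^1(F,R)$ when $x=\pi y$ for some $y\in\HH^1(F,P)$ with $y\cup_\beta y=0$.
\end{definition}

\begin{lemma}\label{L:descent}
Let $(R,a)$ be defined over a global field $k$. Let $F$ be $k_s$ or $k^v$, and let $x\in\HH^1(F,R)$. If $x$ is carried by a cover defined over $F$, then it is carried by a cover defined over $k$.
\end{lemma}

\begin{proof}
Let $(P,\pi,\beta)$ and $y$ be given over $F$. If $\Char k=0$, we first arrange that $P$ is free over $\Z/2n\Z$, with $nR=0$. To do so, let $n$ kill $P$, and let $H$ be a finite quotient of $G_F$ through which the action on $P$ and a cocycle for $y$ factor. Let $J$ be the augmentation ideal of $(\Z/2n\Z)[H]$. The homomorphism $J\to P$ given by $h-1\mapsto y_h$ sends the class of the cocycle $h\mapsto h-1$ to $y$. Extend it to a surjection $J\oplus(\Z/2n\Z)[H]^r\to P$, and replace $P$ by the source.

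Let $K\subseteq F$ be a finite extension of $k$ over which the cover is defined. For $K\subseteq L\subseteq F$, put $\Delta_L:=G_k/G_L$. Each $\xi\in\Delta_L$ gives a conjugate cover $(P_\xi,\pi_\xi,\beta_\xi)$ over $k_s$, depending only on the image of $\xi$ in $\Delta_K$. Let $a_{\xi\eta}$ be the pullback of $a$ to $P_\xi\times P_\eta$. We seek a finite $L$ and a $G_k$-equivariant family of pairings $b_{\xi\eta}$ on $P_\xi\times P_\eta$, for $\xi,\eta\in\Delta_L$, such that
\[
 b_{\xi\eta}-b_{\eta\xi}^t=a_{\xi\eta}\qquad\text{and}\qquad b_{\xi\xi}=\beta_\xi.
\]
Then $(\prod P_\xi,\sum\pi_\xi,\sum b_{\xi\eta})$ descends to a cover over $k$. Over $F$ it contains the given cover as the factor at the identity coset, so it carries $x$.

If $\xi$ and $\eta$ have the same image in $\Delta_K$, put $b_{\xi\eta}:=\beta_\xi$. Let $D_L\subseteq\Delta_L^2$ be the set of remaining pairs. Let $\calB$ be the discrete set of triples $(\xi,\eta,b)$, where $(\xi,\eta)\in D_K$ and $b$ is a pairing on $P_\xi\times P_\eta$ over $k_s$. Let an involution $\iota$ act on $D_L$ by exchanging the entries, and on $\calB$ by
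\[
 \iota(\xi,\eta,b):=(\eta,\xi,(b-a_{\xi\eta})^t).
\]
Put $\Gamma:=G_k\times\{1,\iota\}$. What we need is a $\Gamma$-equivariant map $D_L\to\calB$ over $D_K$.

We claim that for each $d=(\xi,\eta)\in D_F$, the stabilizer $\Gamma_d$ fixes an element of $\calB$ lying over the image of $d$ in $D_K$. Decomposition groups of distinct places of $k_s$ intersect trivially \cite[(12.1.3)]{NSW08}, so $\Gamma_d\cap G_k=1$. Suppose that $\Gamma_d\ne1$. Then $\Gamma_d$ is generated by $c\iota$, where $c\in G_k$ has order $2$ and exchanges $\xi$ and $\eta$. By the Artin--Schreier theorem, $\Char k=0$ and $c$ inverts all roots of unity. Choose a basis $(p_i)$ of $P_\xi$, and put $\alpha_{ij}:=a_{\xi\eta}(p_i,cp_j)\in\mu_n$. Applying $c$ shows that $\alpha_{ij}=\alpha_{ji}$. A pairing $b$ is fixed by $c\iota$ exactly when
\[
 b(p_i,cp_j)+b(p_j,cp_i)=\alpha_{ij}\qquad\text{for all $i,j$}.
\]
These equations can be solved in $\mu_{2n}$, which proves the claim.

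The stabilizer of the element just found is open and contains $\Gamma_d$. So it contains the stabilizer of the image of $d$ in $D_L$, for some finite $L$. This gives a locally constant equivariant map to $\calB$, over $D_K$, on a $\Gamma$-stable open and closed neighborhood of $d$. Finitely many such neighborhoods cover the compact set $D_F$, and we may make them disjoint. The resulting map $D_F\to\calB$ factors through $D_L$ for some finite $L$.
\end{proof}

\subsection{Covers carrying a Selmer structure}

Now let $(M,e)=(A[\lambda],e_\lambda)$ for a self-dual isogeny $\lambda$ over $k$, and let $nM=0$.

\begin{lemma}\label{L:carry}
Every $x\in\HH^1(k^v,M)$ with $x\cup_ex=0$ is carried by a cover of $(M,e)$ defined over $k$.
\end{lemma}

\begin{proof}
Choose a finite extension $K\subseteq k^v$ of $k$ such that $x$ is defined over $K$ and $x\cup_ex=0$ in $\Br K$. Let $\Theta:=\mu_n\times M$, with the group law
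\[
 (s,u)(s',u'):=(s+s'+e(u,u'),\,u+u').
\]
The obstruction to lifting $x$ to a $\Theta$-torsor is $x\cup_ex\in\HH^2(K,\mu_n)\subseteq\Br K$, by \cite[Theorem 2.5]{PR11}. So we may choose a lift $\theta$.

Equip $R_0:=\mu_n\times M\times\Z/n\Z$ with the alternating pairing and the action of $\Theta$ given by
\begin{align*}
 a\bigl((t,m,j),(t',m',j')\bigr)&:=e(m,m')+j't-jt',\\
 (s,u)\cdot(t,m,j)&:=(t+js+e(u,m),\;m+ju,\;j).
\end{align*}
Substitution shows that the action preserves $a$. Let $(R,a)$ be the twist of $(R_0,a)$ by $\theta$. The coordinate $j$ gives an epimorphism $R\to\Z/n\Z$; let $I$ be its kernel. The coordinate $m$ gives an epimorphism $I\to M$, under which $e$ pulls back to $a|_I$. The fiber of $R$ over $1$ is an $I$-torsor whose image in $\HH^1(K,M)$ is $x$.

We next show that $(R,a)$ has a cover over $k_s$. Define $\widetilde\Theta$ and $(\widetilde R_0,\tilde a)$ in the same way from $(A[2\lambda],e_{2\lambda},2n)$. On $A[2\lambda]$ we have $e_\lambda(2u,2u')=2e_{2\lambda}(u,u')$ \cite[p.~228]{Mum70}. So $(s,u)\mapsto(2s,2u)$ and $(t,m,j)\mapsto(2t,2m,j)$ define compatible epimorphisms $\widetilde\Theta\to\Theta$ and $\widetilde R_0\to R_0$, and $a$ pulls back to $2\tilde a=\tilde a-\tilde a^t$. The kernel of $\widetilde\Theta\to\Theta$ is commutative, because $2e_{2\lambda}$ vanishes on $A[2]$. By Lemma~\ref{L:basic}(b), applied to a twist of this kernel, $\theta$ lifts over $k_s$ to a $\widetilde\Theta$-torsor. Twisting $(\widetilde R_0,\tilde a)$ by it gives the cover.

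By Lemma~\ref{L:descent}, with base field $K$ and $F=k_s$, there is a cover $(P,\pi,\beta)$ of $(R,a)$ over $K$. Then $P_1:=\pi^{-1}(I)$, with the restriction of $\beta$, is a cover of $(M,e)$ over $K$. The fiber of $P\to\Z/n\Z$ over $1$ defines a class $y\in\HH^1(K,P_1)$ lifting $x$. It dies in $\HH^1(K,P)$, and $\beta$ is defined on all of $P$, so $y\cup_\beta y=0$. Finally, apply Lemma~\ref{L:descent} with base field $k$ and $F=k^v$.
\end{proof}

\begin{proposition}\label{P:cover}
Let $W$ be a self-dual Selmer structure on $M$. Then there are a cover $(P,\pi,\beta)$ of $(M,e)$ over $k$ and a Selmer structure $U$ on $P$ such that $\pi U_v=W_v$ and $U_v\cup_\beta U_v=0$ at every place.
\end{proposition}

\begin{proof}
Call a Selmer structure $U$ on a cover \defi{admissible} if $\pi U_v\subseteq W_v$ and $U_v\cup_\beta U_v=0$ at every place. Every cover has one. Indeed, $\HH^1(\calO_v,P)$ works at almost all places, and by continuity a small compact open subgroup works at each of the others. If $y\in\HH^1(k_v,P)$ satisfies $\pi y\in W_v$ and $y\cup_\beta y=0$, we can also arrange that $y\in U_v$: shrink $U_v$ until it is orthogonal to $y$ on both sides, and then adjoin $y$.

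Lemma~\ref{L:carry} with $x=0$ gives a cover $(P_0,\pi_0,\beta_0)$; choose an admissible $U^0$ on it. The subgroup $\pi_0U^0_v$ is open in $W_v$ by (D1), and equals $W_v$ for almost all $v$ by (D2). So finitely many local classes $x_1,\dots,x_r$ generate all the quotients $W_v/\pi_0U^0_v$. By Lemma~\ref{L:basic}(a), we may take each $x_i$ to be defined over the relevant $k^v$, and then $x_i\cup_ex_i=0$ there. Lemma~\ref{L:carry} gives covers $(P_i,\pi_i,\beta_i)$ with admissible structures $U^i$ whose images contain $x_i$.

Take $P:=\prod_{i=0}^rP_i$, $\pi:=\sum\pi_i$, $U:=\prod U^i$, and
\[
 \beta(p,p'):=\sum_i\beta_i(p_i,p'_i)+\sum_{i<j}e(\pi_ip_i,\pi_jp'_j).
\]
Then $\beta-\beta^t=\pi^*e$ and $\pi U_v=W_v$. The second sum contributes nothing to $U_v\cup_\beta U_v$, because $W_v\cup_eW_v=0$.
\end{proof}

\section{Selmer structures arising from polarizations}

\subsection{Operations on triples}

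A \defi{triple} $X=(M,e,W)$ consists of a finite group, a perfect alternating pairing, and a marked self-dual Selmer structure. A self-dual isogeny $\lambda$ has a triple $X_\lambda$, given by its kernel, Weil pairing and Kummer structure. Call a triple \defi{polarized} if it is isomorphic to $X_\lambda$ for a polarization $\lambda$.

Write $X\perp X'$ for the orthogonal sum, and put $-X:=(M,-e,W)$. If $N\subseteq M$ is isotropic for $e$, the \defi{reduction} of $X$ by $N$ is $N^\perp/N$, with the induced pairing and with the image of the inverse image of $W$.

\begin{lemma}\label{L:operations}\hfill
\begin{enumerate}[\upshape (a)]
\item The triples of self-dual isogenies are closed under orthogonal sums and reductions. So are the polarized triples.
\item If $X$ is polarized, then so is $-X$.
\item Let $U$ be a Selmer structure on a finite group $P$. Give $P\times P^\vee$ the pairing
\[
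 h\bigl((p,f),(p',f')\bigr):=f'(p)-f(p')
\]
and the local conditions $U_v\times U_v^\perp$. This triple is polarized for some marking contained in $0\times\HH^1(k,P^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item For sums, take products. Let $N\subseteq A[\lambda]$ be isotropic, with quotient map $g\colon A\to A/N$. By \cite[\S23]{Mum70}, over the algebraic closure $\lambda=\widehat g\lambda'g$ for a self-dual isogeny $\lambda'$, whose kernel is $N^\perp/N$ with the induced pairing. The equation determines $\lambda'$ and shows that it is defined over $k$. If $\lambda$ is a polarization, then so is $\lambda'$. Lemma~\ref{L:closure}(a) identifies its Kummer structure.

\item Let $nM=0$, and write $n-1$ as a sum of four squares. Quaternion multiplication gives a $4\times4$ integer matrix $\alpha$ with $\alpha^t\alpha=(n-1)I$. It defines an isomorphism $X^{\perp4}\simeq(-X)^{\perp4}$. Hence
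\[
 X^{\perp7}\simeq(-X)\perp(-X\perp X)^{\perp3}.
\]
The reduction of $-X\perp X$ by the diagonal is $0$, so (a) applies.

\item By Theorem~\ref{T:isogeny}, there is an isogeny $\phi\colon B\to C$ with kernel $P$ whose Kummer structure is $U$, with marking $0$. Consider the self-dual isogeny
\[
 \kappa\colon B\times\widehat C\to\widehat B\times C,\qquad(b,c)\mapsto(\widehat\phi c,\phi b).
\]
Its kernel is the product of the isotropic subgroups $P$ and $\ker\widehat\phi$. Identify the latter with $P^\vee$ so that $e_\kappa=h$. Then $X_\kappa$ is a triple of the stated kind.

To see that it is polarized, choose a polarization $\nu$ of $C$, and put $\mu:=\widehat\phi\nu\phi$. The isogeny $B\times B\to B\times\widehat C$ given by $(x,y)\mapsto(x+y,\nu\phi(x-y))$ pulls $\kappa$ back to $2\mu\times(-2\mu)$. So $X_\kappa$ is a reduction of $X_{2\mu}\perp-X_{2\mu}$. Now use (a) and (b).\qedhere
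\end{enumerate}
\end{proof}

\subsection{Changing the local conditions}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Let $(M,e):=(A[\lambda],e_\lambda)$. Apply Proposition~\ref{P:cover} to $W'$ to obtain $(P,\pi,\beta)$ and $U$. Take the polarized triple on $P\times P^\vee$ given by Lemma~\ref{L:operations}(c).

The automorphism $(p,f)\mapsto(p,f+\beta(\,\cdot\,,p))$ pulls $h$ back to $h+\pi^*e$. It preserves each $U_v\times U_v^\perp$, because $U_v\cup_\beta U_v=0$, and it fixes the marking. So the triple remains polarized when $h$ is replaced by $h+\pi^*e$.

Reduce by $\ker\pi\times0$, whose annihilator is $P\times M^\vee$. The inverse image of $U_v^\perp$ in $\HH^1(k_v,M^\vee)$ is $(\pi U_v)^\perp$. So we obtain a polarized triple on $M\times M^\vee$, with pairing $h+e$, local conditions $W'_v\times(W'_v)^\perp$, and marking inside $0\times\HH^1(k,M^\vee)$. Pull it back by the isomorphism
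\[
 M\times M\to M\times M^\vee,\qquad(m_1,m_2)\mapsto\bigl(m_1+m_2,\,-e(\,\cdot\,,m_2)\bigr).
\]
The result is a polarized triple $Y$ with pairing $e(m_1,m'_1)-e(m_2,m'_2)$ and local conditions $W'_v\times W'_v$. Every class $(x_1,x_2)$ in its marking satisfies $x_1+x_2=0$.

Finally, reduce $Y\perp X_\lambda$ by $\{(0,m,m)\}$, whose annihilator is $\{(m_1,m,m)\}$. The first coordinate identifies the reduction with $(M,e)$, with local conditions $W'_v$. A class $x_1$ in its marking satisfies $x_1+x=0$ for some $x$ in the marking $\Adual(k)/\lambda A(k)$ of $X_\lambda$. By Lemma~\ref{L:operations}(a), the reduction is $X_{\lambda'}$ for a self-dual isogeny $\lambda'$, which is a polarization if $\lambda$ is.
\end{proof}

\section{Relation to quadratic forms and to $\Sha$}

If $W_v^\perp=W_v$ and $S$ is a finite subgroup of $\HH^1(k_v,M)$ with $S\subseteq S^\perp$, put
\[
 W_v[S]:=S+(W_v\cap S^\perp).
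\]
This is a compact open subgroup containing $S$. Its annihilator is $S^\perp\cap(W_v+S)=W_v[S]$.

\subsection{Kernels of exponent divisible by $4$}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Let $W$ be the Kummer structure of $\lambda$. Let $M^*$ and $W_v^*$ be the $2$-primary parts of $A[\lambda]$ and $W_v$. We first find a place $v$ such that $2W_v^*$ is not contained in the image of $\Sel_\lambda A$.

Suppose that $\Char k\ne2$. Choose a finite Galois extension of $k$ that makes $M^*$ constant and kills the $2$-primary Selmer classes. For almost every $v$ that splits completely in it, $W_v^*\simeq M^*$, so $2W_v^*\ne0$. Such a $v$ works.

Suppose that $\Char k=2$, and let $v$ be arbitrary. The group $N:=2M^*\simeq M^*/M^*[2]$ is nonzero and is its own Cartier dual, so it is not \'etale. By Lemma~\ref{L:closure}(a), the image of $W_v^*$ in $\HH^1(k_v,N)$ is $C(k_v)/\phi B(k_v)$ for an inseparable isogeny $\phi$. This group is infinite, since the Jacobian determinant of $\phi$ vanishes and so $\phi B(k_v)$ has measure $0$. The map $\HH^1(k_v,N)\to\HH^1(k_v,M^*)$ has finite kernel. Hence $2W_v^*$ is infinite, and $v$ works.

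Let $W^v:=\prod_{t\ne v}W_t$. Let $Z_v$ be the group of components $z_v$ of the $z\in Z$ with $z_t\in W_t$ for all $t\ne v$. These $z$ form the annihilator of the closed subgroup $Z+W^v$. So, inside $\HH^1(k_v,A[\lambda])$,
\[
 Z_v^\perp=\HH^1(k_v,A[\lambda])\cap(Z+W^v)=Z_v.
\]
Since $Z_v\cap W_v$ is the image of $\Sel_\lambda A$, some $x\in W_v^*$ has $2x\notin Z_v^\perp$. After replacing $x$ by a multiple, we have $\langle x,z_v\rangle=1/4$ for one of the above $z$.

The class $u:=z_v+2x$ satisfies $\langle u,u\rangle=4\langle x,z_v\rangle=0$. Let $W'$ be obtained from $W$ by replacing $W_v$ with $W_v[\Z u]$, and realize it by $\lambda'$ using Theorem~\ref{T:converse}. View $x$ as an element of $V$ supported at $v$. Then $z+2x\in W'$. But a quadratic form $Q$ vanishing on $Z$ has $Q(2x)=2\langle x,x\rangle=0$, and hence
\[
 Q(z+2x)=\langle z,2x\rangle=1/2.\qedhere
\]
\end{proof}

\subsection{Which subgroups are Selmer groups}

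\begin{corollary}
Let $E$ be an elliptic curve over $k$, and let $p\ne\Char k$ be a prime such that the image of $G_k$ on $E[p]$ contains $\mathrm{SL}_2(\F_p)$. For a finite subgroup $S\subseteq\HH^1(k,E[p])$, the following are equivalent:
\begin{enumerate}[\upshape (a)]
\item The cup product $S\times S\to\Br k$ is $0$.
\item There is a polarization $\lambda$ with $(A[\lambda],e_\lambda)\simeq(E[p],e_p)$ and $\Sel_\lambda A=S$.
\item There is such a polarization for which also $S\to\Sha(A)[\lambda]$ is an isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (c) implies (b). Also (b) implies (a), since $\Br k$ injects into $\prod_v\Br k_v$.

Assume (a). Let $W$ be the Kummer structure of $E[p]\subseteq E$, and let $S_v$ be the image of $S$ at $v$. Then $(W_v[S_v])$ is a self-dual Selmer structure whose Selmer group $S'$ contains $S$. We will remove the elements of $S'-S$.

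Let $L:=k(E[p])$. The group $\Gal(L/k)$ has a normal subgroup of order prime to $p$ with no nonzero fixed vector, so $\HH^1(\Gal(L/k),E[p])=0$. Since $E[p]$ is absolutely irreducible, evaluation $G_L\to\Hom(S',E[p])$ is surjective.

Suppose that $z\in S'-S$. By the Chebotarev density theorem, there is a place $v\nmid p$ that splits completely in $L$ and has the unramified local condition, such that $S$ vanishes at $v$ and the values of $S'$ at Frobenius span a line $\ell\subseteq E[p]$. Choose another line $\ell'$, and replace the local condition at $v$ by the self-dual subgroup $\HH^1(k_v,\ell')$. The new Selmer group contains $S$.

We can choose $\ell'$ so that the new Selmer group vanishes at $v$. To see this, let $Z_v$ be the image at $v$ of the classes satisfying the conditions at all other places. As in the preceding proof, $Z_v^\perp=Z_v$, so $\dim Z_v=2$. The space $Z_v$ contains a nonzero class with values in $\ell$. If it also meets $\HH^1(k_v,\ell')$ nontrivially, then it is spanned by $m\otimes\chi$ and $m'\otimes\chi'$, where $m$ and $m'$ span $\ell$ and $\ell'$, and $\chi$ is unramified. The character $\chi'$ is ramified, since the unramified part of $Z_v$ is the image of $S'$. Then $Z_v\cap\HH^1(k_v,\ell'')=0$ for any third line $\ell''$, and we use $\ell''$ instead.

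With this choice, the new Selmer group is the kernel of $S'\to\HH^1(k_v,E[p])$, which is smaller than $S'$. After finitely many steps we have a self-dual Selmer structure with Selmer group $S$.

Do this first for the subgroup $0$. Theorem~\ref{T:converse} gives a polarization with kernel $E[p]$ and trivial Selmer group. Apply Theorem~\ref{T:converse} again, to this polarization and the structure found for $S$. The resulting $\lambda$ has $\Sel_\lambda A=S$ and $\Adual(k)/\lambda A(k)=0$, which proves (c).
\end{proof}

\end{document}
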